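# Kernels for Vertex Deletion Parameterized by Vertex Cover: Two Forbidden Graphs Suffice, and Dichotomies Beyond

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a hereditary graph class $\mathcal H$, the problem $\mathcal H$-Deletion asks whether at most $k$ vertex deletions turn a given graph into a member of $\mathcal H$. Jansen and de Kroon [JCSS 2022] gave polynomial kernels, parameterized by vertex cover, for classes characterized by low-rank adjacencies. They verified this condition class by class and suggested that it captures kernelization complexity. We prove that the condition holds for *every* hereditary class that omits one bipartite graph and one split graph. Under the usual side conditions this gives a polynomial kernel for all such classes, and in particular for all classes with $2^{o(n^2)}$ graphs on $n$ vertices. A variant covers every class defined by a forbidden induced minor with an edge.

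We then prove two dichotomies, assuming $\mathrm{NP}\not\subseteq\mathrm{coNP/poly}$. The first concerns subgraph-closed classes that are closed under gluing at a vertex. It shows, under the same side conditions, that the low-rank reduction rule is a polynomial kernelization whenever one exists. The second classifies all sets of forbidden induced cycle lengths. Finally, we refute the suggestion in general, using a family of problems that have a polynomial kernel exactly when a modulus is a prime power.

## 1 Introduction

**Background.** A polynomial kernelization is an efficient algorithm that shrinks an instance to a size polynomial in a chosen parameter, while preserving its answer. One would like to tell from the description of a problem whether such an algorithm exists. Vertex-deletion problems are a natural testing ground. Their classical complexity is settled by one theorem of Lewis and Yannakakis [16]: deletion to any nontrivial hereditary class is NP-hard. Nothing of that generality is known for kernels.

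The solution size cannot serve as the parameter for all these problems, since for instance deletion to perfect graphs is W[2]-hard [10]. General results have therefore been sought for the following parameterization, in which $\mathcal H$ is a fixed hereditary class.

> **$\mathcal H$-Deletion**  **Parameter:** $x=|X|$
>
> **Input:** A graph $G$ with a vertex cover $X$, and an integer $k$.
>
> **Question:** Is $G-S\in\mathcal H$ for some set $S$ of at most $k$ vertices?

Call $\mathcal H$ *admissible* if it contains all edgeless graphs, and the size of each minimal forbidden induced subgraph, or *obstruction*, is polynomial in its vertex cover number. Fomin, Jansen and Pilipczuk [9] gave a polynomial kernel for admissible classes in which a vertex contributes to non-membership through only a bounded number of its adjacencies. Jansen and de Kroon [11] replaced the latter requirement by a weaker, linear-algebraic one: characterization by *low-rank adjacencies* over $\mathbb F_2$. By analyzing the obstructions, they established it for perfect, even-hole-free, AT-free, interval and wheel-free graphs. They also found a problem that violates the condition and has no polynomial kernel, and took this as evidence that low rank is the right criterion.

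This leaves two questions. Which classes have low-rank adjacencies, in particular when their obstructions are unknown? And is low rank necessary for a polynomial kernel?

**Results.** Table 1 gives an overview. All lower bounds assume $\mathrm{NP}\not\subseteq\mathrm{coNP/poly}$.

| Target class $\mathcal H$ | Polynomial kernel? |
|---|---|
| Admissible, omits a bipartite graph and a split graph | yes |
| Unit ball graphs, circle graphs, bounded boxicity, bounded twin-width | yes |
| No induced minor $H$, or no induced subdivision of $H$ ($H$ has an edge) | yes |
| AT-free graphs, interval graphs | $O(x^4)$ vertices ($O(x^9)$ in [11]) |
| Admissible, closed under subgraphs and gluing | iff the splitting number is finite |
| No induced cycle with length in $L$ | iff $L$ is finite, contains an even number, or contains almost all odd numbers |
| String graphs, locally bipartite graphs | no |
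| The class $\mathcal R_m$ of Section 4.5 | iff $m$ is a prime power |

*Table 1: Results for $\mathcal H$-Deletion parameterized by vertex cover.*

Our main result (Theorem 8) is that **every hereditary class that omits some bipartite graph and some split graph has low-rank adjacencies**, over every field. Nothing else about the class needs to be known. In particular, the theorem applies to every hereditary class with $2^{o(n^2)}$ labeled $n$-vertex members. If the class contains all edgeless graphs, admissibility is automatic when it is MSO-definable. If instead it is recognizable in polynomial time, we obtain a polynomial compression without admissibility (Theorem 9).

We complement this with a generic lower bound (Theorem 12), which leads to two dichotomies. The first covers subgraph-closed classes that are closed under gluing at a vertex and are admissible or MSO-definable (Theorem 19). For these, the reduction rule of Jansen and de Kroon is a polynomial kernelization whenever any polynomial compression exists. The second covers every set of forbidden induced cycle lengths (Theorem 20). It shows how special the known kernel for odd holes is: if only odd lengths are forbidden, a kernel exists only when finitely many or almost all of them are.

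For general hereditary classes, low rank over $\mathbb F_2$ is not necessary. Every prime characteristic is needed for some class, and combining two primes can rule out polynomial kernels altogether (Theorem 23). We do not obtain a dichotomy for all hereditary classes.

**Related work.** The reduction rule that we analyze is that of [11], which builds on work of Agrawal et al. [1]. Jansen and Pieterse [13] sparsify constraint satisfaction problems with low-degree polynomials. They also derive lower bounds from the polynomials of Barrington, Beigel and Rudich [2], as we do in Section 4.5.

Our main theorem uses the classical fact that VC-dimension bounds interpolation degree. Moran and Rashtchian [17] trace it to Frankl and Pach, Gurvits, and Smolensky. Bounds of VC type have been used for kernels when the *input* graph is restricted; see for instance [5]. Here the input is arbitrary, and the restriction only holds after an unknown solution is deleted. The dichotomies of [6, 7] concern finitely many forbidden subgraphs or minors under smaller structural parameters, whereas ours concern infinite forbidden families.

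**Organization.** Section 2 fixes terminology and recalls the reduction rule. Section 3 contains the generic upper and lower bounds, and Section 4 applies them. Section 5 lists open problems.

## 2 Preliminaries

**Notation.** Graphs are finite and simple. We write $[n]=\{1,\dots,n\}$, and $\mathrm{vc}(G)$ for the vertex cover number of $G$. A graph is *split* if its vertices can be partitioned into a clique and an independent set. *Twins* are vertices with equal open neighborhoods. A class is *hereditary* if it is closed under induced subgraphs, and *monotone* if it is closed under all subgraphs. An *obstruction* of a hereditary class $\mathcal H$ is a graph outside $\mathcal H$ whose proper induced subgraphs are all in $\mathcal H$.

For a graph $B$ and a finite multiset $\mathcal D$ of subsets of $V(B)$, the graph $B+\mathcal D$ arises by adding, for each $D\in\mathcal D$, a new vertex with neighborhood $D$. The new vertices are pairwise nonadjacent. We abbreviate $B+\{N\}$ to $B+N$, and write $j\mathcal D$ for $j$ copies of $\mathcal D$. A family $\mathcal D$ is *harmless* for $B$ if $B+j\mathcal D\in\mathcal H$ for all $j\ge0$.

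**Definition 1.** A hereditary class $\mathcal H$ is

- *admissible* if it contains all edgeless graphs and there is a non-decreasing polynomial $p$ with $|V(F)|\le p(\mathrm{vc}(F))$ for every obstruction $F$;
- *twin-bounded* if there is a constant $\tau$ such that no obstruction has more than $\tau$ pairwise twins;
- *gluing-closed* if it contains $K_1$, and contains the union of any two members that share at most one vertex.

A class whose obstructions are 2-connected is gluing-closed. A hereditary class closed under adding twins is twin-bounded. So is a hereditary class that is *MSO-definable*, that is, definable in monadic second-order logic with quantification over vertices and vertex sets. Indeed, for every such sentence there is a $\tau$ such that deleting one of more than $\tau$ pairwise twins preserves its truth value [14].

**Parameterized complexity.** A *compression* of size $f$ is a polynomial-time algorithm that maps an instance with parameter $x$ to an equivalent instance, of at most $f(x)$ bits, of some fixed language. It is a *kernelization* if the output is an instance of the original problem. We use the following special case of the cross-composition theorem.

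**Theorem 2** ([3, Theorem 6 of the arXiv version]). *Let $\delta,\varepsilon>0$. Suppose a polynomial-time algorithm maps any $t$ strings of equal length $s$ to an instance of a parameterized problem $Q$ with parameter at most $t^{1/\delta+o(1)}s^{O(1)}$, which is a yes-instance exactly when one of the strings encodes a satisfiable CNF formula. Then $Q$ has no compression of size $O(x^{\delta-\varepsilon})$, unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$.*

**Previous kernelization framework.** We restate the framework of [11] in terms of polynomials, over an arbitrary field $\mathbb F$. A polynomial in variables $(y_w)_{w\in W}$ is evaluated at a subset of $W$ by substituting its characteristic vector.

**Definition 3.** A family $\mathcal D$ of subsets of $W$ *$c$-spans* a set $N\subseteq W$ over $\mathbb F$ if every polynomial of degree at most $c$ that vanishes on $\mathcal D$ also vanishes at $N$. A hereditary class $\mathcal H$ has *rank-$c$ adjacencies* over $\mathbb F$ if $B+N\in\mathcal H$ whenever $B+\mathcal D\in\mathcal H$ and $\mathcal D$ $c$-spans $N$.

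Let $\mu_c(N)$ be the vector of values at $N$ of all multilinear monomials of degree at most $c$. Then $\mathcal D$ $c$-spans $N$ exactly when $\mu_c(N)$ is a linear combination of the vectors $\mu_c(D)$ with $D\in\mathcal D$. The coordinates of the incidence vectors in [11] are products of at most $c$ factors $y_w$ or $1-y_w$, so they satisfy the same linear dependencies. Hence for $\mathbb F=\mathbb F_2$, Definition 3 is the condition of [11] for the property of not belonging to $\mathcal H$.

Spanning is preserved when all sets are intersected with a fixed subset of $W$. Moreover, if $B\in\mathcal H$, then every obstruction in $B+N$ uses the new vertex. It therefore suffices to check Definition 3 when $B+N$ is an obstruction.

The algorithm $\mathrm{Reduce}(G,X,\ell,c)$ of [11] runs for $\ell$ rounds. In each round it considers the vertices $v\notin X$ that have not yet been selected, and selects a subset whose vectors $\mu_c(N_G(v))$ form a basis for the vectors of all of them. We call this subset a *layer*. The output $G'$ is induced by $X$ and the layers, and the other vertices are *discarded*. Thus the neighborhoods of each layer $c$-span the neighborhood of every discarded vertex. For fixed $c$ and a fixed finite field, the algorithm takes polynomial time and $|V(G')|=O(x+\ell x^c)$.

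If $\mathcal H$ contains all edgeless graphs and $k\ge x$, then $X$ is a solution. In our upper bounds we thus assume $k<x$. By heredity, Reduce maps yes-instances to yes-instances. The next lemma isolates the argument of [11] for the converse.

**Lemma 4.** *Let $\mathcal H$ be admissible, and suppose that Reduce with $\ell=x+2p(x)$ turns a no-instance into a yes-instance. Then there are an obstruction $B+N$ and families $\mathcal D_1,\dots,\mathcal D_{p(x)}$, each of which $c$-spans $N$, such that $B+\mathcal D_1+\dots+\mathcal D_{p(x)}\in\mathcal H$. Moreover, $B$ has a vertex cover of size at most $x$ that contains $N$.*

*Proof.* Let $S$ be a solution for $G'$. Choose an obstruction $G[P]$ in $G-S$ with as few discarded vertices as possible. It contains some discarded vertex $v$. Put $B=G[P\setminus\{v\}]$ and $N=N_G(v)\cap P$. The set $P\cap X$ is the required vertex cover, and $|P|\le p(x)$.

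At least $p(x)$ layers avoid $S\cup P$. Let $\mathcal D_i$ consist of the neighborhoods in $B$ of the vertices in the $i$th of them. Then $B+\mathcal D_1+\dots+\mathcal D_{p(x)}$ is an induced subgraph of $G-S$ with fewer discarded vertices than $P$. It therefore contains no obstruction. ∎

The conclusion of Lemma 4 contradicts rank-$c$ adjacencies, which gives the following.

**Theorem 5** ([11], for $\mathbb F_2$). *If $\mathcal H$ is admissible and has rank-$c$ adjacencies over a finite field, then $\mathcal H$-Deletion has a kernel with $O((x+p(x))x^c)$ vertices.*

## 3 Framework based on shattered sets and gadgets

### 3.1 Shattered sets and spanning

A family $\mathcal D$ *shatters* a set $T$ if every subset of $T$ equals $D\cap T$ for some $D\in\mathcal D$. The idea behind our main theorem is that a family can only span a new set if it shatters a large set, and that a large shattered set creates many induced subgraphs. Part (a) below is the classical interpolation bound [17]. Its proof also gives part (b).

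**Lemma 6.** *Let $c\ge1$, and let $\mathcal D$ be a family of subsets of $W$ that shatters no set of size $c$. Over every field:*

*(a) each function on $\mathcal D$ agrees with a polynomial of degree less than $c$, so $\mathcal D$ has at most $\sum_{i<c}\binom{|W|}{i}$ distinct members;*

*(b) each set that is $c$-spanned by $\mathcal D$ belongs to $\mathcal D$.*

*Proof.* For each $T\subseteq W$ of size $c$, choose $A_T\subseteq T$ that is not of the form $D\cap T$ with $D\in\mathcal D$. The polynomial
$$f_T=\prod_{w\in A_T}y_w\prod_{w\in T\setminus A_T}(y_w-1)$$
has degree $c$ and vanishes on $\mathcal D$. Let $\mathcal Z$ be the family of sets at which all $f_T$ vanish. It contains $\mathcal D$ and every set that $\mathcal D$ $c$-spans.

On $\mathcal Z$, the equation $f_T=0$ expresses $\prod_{w\in T}y_w$ by monomials of smaller degree. Repeating this substitution reduces every multilinear polynomial to degree less than $c$. So every function on $\mathcal Z$ agrees with a polynomial of degree less than $c$, which proves (a).

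If $N\in\mathcal Z\setminus\mathcal D$, then the polynomial for the indicator function of $N$ vanishes on $\mathcal D$ but not at $N$. Hence $N$ is not $c$-spanned, which proves (b). ∎

**Lemma 7.** *Suppose $\mathcal D$ shatters a set $T$ of $r$ vertices of $B$. If $T$ is independent, then every bipartite graph on at most $r$ vertices is an induced subgraph of $B+\mathcal D$. If $T$ is a clique, the same holds for every split graph on at most $r$ vertices.*

*Proof.* Let $H$ be such a graph. Partition $V(H)$ into an independent set $I$ and a set $A$, which is independent in the first case and a clique in the second. Identify $V(H)$ with a subset of $T$. For $u\in I$, choose $D_u\in\mathcal D$ with $D_u\cap T=N_H(u)\cup\{u\}$. These sets are distinct, since $D_u\cap I=\{u\}$. The vertices added for them, together with $A$, induce $H$. ∎

### 3.2 A generic kernelization

**Theorem 8.** *Let $\mathcal H$ be a hereditary class such that*

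*(i) $\mathcal H$ omits some bipartite graph, or its obstructions have bounded independence number, and*

*(ii) $\mathcal H$ omits some split graph, or its obstructions have bounded clique number.*

*Then there is a constant $c$ such that $\mathcal H$ has rank-$c$ adjacencies over every field. If $\mathcal H$ is also admissible, then $\mathcal H$-Deletion has a polynomial kernel.*

*Proof.* Choose $r$ larger than the orders of the omitted graphs and the bounds that witness (i) and (ii). Put $c=4^r$. Suppose that $B+N$ is an obstruction, that $B+\mathcal D\in\mathcal H$, and that $\mathcal D$ $c$-spans $N$.

By heredity $N\notin\mathcal D$, so by Lemma 6(b) the family $\mathcal D$ shatters a set of $c$ vertices. By Ramsey's theorem this set contains a clique or an independent set $T$ of size $r$, and $T$ is shattered too.

Suppose $T$ is independent. As $T$ lies in the obstruction $B+N$, the second alternative of (i) fails. By Lemma 7, $\mathcal H$ contains all bipartite graphs on at most $r$ vertices, so the first alternative fails as well. If $T$ is a clique, (ii) is contradicted in the same way. The kernel follows from Theorem 5. ∎

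There are at least $2^{\lfloor n^2/4\rfloor}$ labeled bipartite graphs on $n$ vertices, and at least as many split graphs. A class with $2^{o(n^2)}$ labeled members therefore omits one of each kind. When both kinds are omitted, no knowledge of the size of the obstructions is needed.

**Theorem 9.** *Let $\mathcal H$ be a hereditary class that contains all edgeless graphs, and omits a bipartite graph and a split graph.*

*(a) If $\mathcal H$ is twin-bounded, for instance MSO-definable, then it is admissible and $\mathcal H$-Deletion has a polynomial kernel.*

*(b) If $\mathcal H$ is recognizable in polynomial time, then $\mathcal H$-Deletion has a polynomial compression.*

*Proof.* By Lemma 7 and Ramsey's theorem there is a constant $c$ such that $\mathcal D$ shatters no set of size $c$ whenever $B+\mathcal D\in\mathcal H$.

(a) Let $F$ be an obstruction with a minimum vertex cover $X$. Deleting one vertex outside $X$ leaves a member of $\mathcal H$. By Lemma 6(a), the remaining vertices outside $X$ have at most $(|X|+1)^c$ distinct neighborhoods. Hence $|V(F)|\le|X|+1+\tau(|X|+1)^c$, and Theorem 8 applies.

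(b) Up to exchanging twins outside $X$, there are at most $2^{(x+1)^2}$ sets of fewer than $x$ vertices. If $|V(G)|$ exceeds this number, we solve the instance in polynomial time by trying them all. Otherwise we run Reduce with $\ell=k+1$. We output $G'$, $X$, $k$ and the layers. For each $R\subseteq X$ with $|R|\le c$, we also output the number of discarded vertices adjacent to all of $R$. This takes $x^{O(1)}$ bits.

We show that two inputs $G_1,G_2$ with the same output have the same answer. The outputs of yes-instances can then serve as the target language.

Let $S$ be a solution for $G_1$ and put $W=X\setminus S$. The neighborhoods in $W$ of a layer that avoids $S$ shatter no set of size $c$. By Lemma 6(b), each discarded vertex of $G_1$ or $G_2$ has the same neighborhood in $W$ as some vertex of that layer.

If $S$ contains $j$ discarded vertices, then at least $j+1$ layers avoid $S$. Replace these $j$ vertices in $S$ by vertices with the same neighborhoods in $W$, taken from $j$ different such layers. This does not change $G_1-S$ up to isomorphism. We may thus assume that $S\subseteq V(G')$ and that some layer avoids $S$.

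Let $\mathcal D$ be the family of neighborhoods in $W$ of that layer, and let $D\in\mathcal D$. By Lemma 6(a), the indicator function of $D$ on $\mathcal D$ is a rational polynomial $f$ of degree less than $c$. The number of discarded vertices with neighborhood $D$ in $W$ is the sum of $f$ over all discarded vertices, and this sum is determined by the output. Hence $G_1-S$ and $G_2-S$ are isomorphic. ∎

### 3.3 A generic lower bound

The lower bound in [11] for Almost Wheel-free Deletion exploits that a vertex adjacent to all of a long cycle is forbidden, while vertices adjacent to only part of it are not. The following definition generalizes this situation.

**Definition 10.** Let $d,w\ge1$. A *$(d,w)$-gadget* for $\mathcal H$ consists of a graph $B$ and sets $N_z\subseteq V(B)$ for $z\in\{0,1\}^d$, such that

1. $B+N_{\mathbf 0}\notin\mathcal H$;
2. $\{N_z: z\neq\mathbf 0\}$ is harmless for $B$;
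3. for each $b\in V(B)$ there is a set $J_b\subseteq[d]$ of size at most $w$ such that the coordinates of $z$ in $J_b$ determine whether $b\in N_z$.

A gadget with $cw<d$ rules out rank-$c$ adjacencies over every field. Indeed, if $f$ has degree at most $c$, then $z\mapsto f(N_z)$ has degree less than $d$, so $\sum_z(-1)^{|z|}f(N_z)=0$.

To rule out kernels, we first show that a formula can dictate which vertices are deleted. The construction places obstructions on the edges of a graph, in the manner of [16].

**Lemma 11.** *Let $\mathcal H$ be gluing-closed and not the class of all graphs. Let $G_0$ be a graph with vertex cover $U$, and let $\psi$ be a 3-CNF formula whose variables include $U$. In polynomial time one can construct an instance $(G,X,k)$ of $\mathcal H$-Deletion with $|X|=O(|U|+|\psi|)$ and the following property. It is a yes-instance exactly when $\psi$ has a satisfying assignment for which deleting the false vertices of $U$ from $G_0$ leaves a member of $\mathcal H$.*

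*Proof.* Build a graph $K$ as follows. For each variable take two adjacent vertices, one for each literal. For each clause take a clique with one vertex for each of its literals, and join that vertex to the vertex of the opposite literal. These pairs and cliques partition $V(K)$ into, say, $g$ cliques. An independent set of size $g$ selects a satisfying assignment through its literal vertices, and every satisfying assignment arises in this way.

Identify each $u\in U$ with its positive literal vertex. No edge of $K$ has both ends in $U$. Fix an obstruction $F$ and an edge $ab$ of $F$, which exists because $\mathcal H$ contains all edgeless graphs. For each edge $e$ of $K$, add a copy $F_e$ of $F$ in which $ab$ is identified with $e$. The other vertices of $F_e$ are new, and we call them *private*.

Let $G$ be the union of $G_0$ and these copies. Let $X$ consist of all vertices except those of $G_0-U$, and put $k=|V(K)|-g$.

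Given an assignment as in the statement, delete all vertices of $K$ outside a corresponding independent set of size $g$. What remains of $G_0$ is in $\mathcal H$. The rest of the graph is obtained by adding isolated vertices and attaching proper induced subgraphs of $F$, each in at most one vertex. So the result is in $\mathcal H$.

Conversely, let $S$ be a solution. If $S$ contains private vertices of some $F_e$, replace them by one end of $e$. The new remaining graph is the union of an induced subgraph of $G-S$ and a proper induced subgraph of $F_e$, which share at most one vertex. So the new set is a solution, and it is no larger than $S$.

We may therefore assume that $S$ contains no private vertices. Then $S$ meets every edge of $K$. As $|S|\le|V(K)|-g$, the set $V(K)\setminus S$ is independent of size exactly $g$, and $S\subseteq V(K)$. The corresponding assignment satisfies $\psi$, and $G_0-S$ is an induced subgraph of $G-S$. ∎

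**Theorem 12.** *Let $\mathcal H$ be gluing-closed and assume $\mathrm{NP}\not\subseteq\mathrm{coNP/poly}$. If $\mathcal H$ has a $(d,w)$-gadget, then $\mathcal H$-Deletion has no compression of size $O(x^{d/w-\varepsilon})$ for any $\varepsilon>0$. If it has gadgets with $d/w$ arbitrarily large, then there is no polynomial compression.*

*Proof.* We give an algorithm as in Theorem 2. As in [8], the inputs are arranged in a $d$-dimensional table. By repeating inputs, assume that their number is $t=n^d$, where $n\ge2$ is a power of two. Denote them by $\phi_i\in\{0,1\}^s$ for $i\in[n]^d$. For $i,j\in[n]^d$, let $z(i,j)\in\{0,1\}^d$ indicate the coordinates in which $i$ and $j$ differ.

For $I\subseteq[n]^d$ we define a graph $G_I$ that stores $I$.

- It has a *choice vertex* $(b,\alpha)$ for each $b\in V(B)$ and $\alpha\in[n]^{J_b}$. Two choice vertices $(b,\alpha)$ and $(b',\alpha')$ are adjacent if $bb'\in E(B)$.
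- It has a vertex $v_i$ for each $i\in I$. This vertex is adjacent to $(b,\alpha)$ if $b\in N_{z(i,j)}$, where $j\in[n]^d$ is any extension of $\alpha$. By Definition 10(3), the choice of $j$ does not matter.

To *query* $G_I$ at $j\in[n]^d$ means to delete all choice vertices except the vertices $(b,j|_{J_b})$. This leaves a copy of $B$ with added vertices whose neighborhoods are $N_{z(i,j)}$ for $i\in I$. By Definition 10(1) and (2), this graph is in $\mathcal H$ exactly when $j\notin I$.

For $h\in[s]$ and $\beta\in\{0,1\}$, let $I(h,\beta)=\{i:\phi_i[h]\ne\beta\}$. Let $G_0$ be the disjoint union of the $2s$ graphs $G_{I(h,\beta)}$, and let $U$ be the set of all their choice vertices. Then $U$ is a vertex cover of size $O(sn^w)$.

Consider a Boolean circuit whose inputs are an index $j\in[n]^d$, a string $\phi\in\{0,1\}^s$, a truth assignment, and one bit for each vertex of $U$. It checks that $\phi$ encodes a CNF formula satisfied by the assignment. It also checks, for each $h$, that

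- the false vertices in $G_{I(h,\phi[h])}$ are exactly those deleted by the query at $j$, and
- all choice vertices of $G_{I(h,1-\phi[h])}$ are false.

Such a circuit has size $O(sn^w\log n)+s^{O(1)}$. Introducing a variable for each gate turns it into a 3-CNF formula $\psi$ of proportional size.

Take an accepted input and delete the false vertices. Each graph $G_{I(h,1-\phi[h])}$ becomes edgeless. Since $\mathcal H$ is hereditary and closed under disjoint union, the remaining graph is in $\mathcal H$ exactly when $j\notin I(h,\phi[h])$ for all $h$. This says that $\phi=\phi_j$.

Lemma 11 therefore produces a yes-instance exactly when some $\phi_j$ is satisfiable. Its parameter is $t^{w/d+o(1)}s^{O(1)}$. ∎

## 4 Using the framework

### 4.1 Geometric classes, induced minors and asteroidal triples

The first application requires no description of the obstructions.

**Theorem 13.** *For fixed $d\ge1$, $\mathcal H$-Deletion has a polynomial kernel if $\mathcal H$ is the class of unit ball graphs in $\mathbb R^d$, of circle graphs, of graphs of twin-width at most $d$, or of graphs of boxicity at most $d$.*

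*Proof.* We verify the hypotheses of Theorem 9(a).

By a volume argument, unit ball graphs omit some star $K_{1,r}$, which is both bipartite and split. Their obstructions are connected. So $r+1$ twins in an obstruction would have a common neighbor, giving $K_{1,r}$ as a proper induced subgraph. Hence the class is twin-bounded.

The other three classes have $2^{O(n\log n)}$ labeled members. For twin-width this is proved in [4], and in the other two cases a graph is determined by orderings of endpoints. Circle graphs and graphs of twin-width at most $d$ are closed under adding twins.

For boxicity, suppose an obstruction has very many twins. Delete one and represent the rest by boxes with nondegenerate sides. By Ramsey's theorem, three of the twins have pairwise disjoint intervals in the same coordinate. In that coordinate, the interval of each of their neighbors contains the middle interval. Replace the middle box by two copies, in which this interval is shrunk to two disjoint subintervals. This represents the obstruction, a contradiction. ∎

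The next classes may contain all split graphs, so we use the second alternative of Theorem 8(ii).

**Theorem 14.** *Let $H$ be a graph with at least one edge. If $\mathcal H$ is the class of graphs without $H$ as an induced minor, or the class of graphs without an induced subdivision of $H$, then $\mathcal H$-Deletion has a polynomial kernel.*

*Proof.* Both classes contain all edgeless graphs and omit the 1-subdivision of $H$, which is bipartite. Let $h=|V(H)|$. We claim that every obstruction $F$ is covered by at most $h^2$ induced paths.

For a subdivision of $H$, take the branch vertices and the interiors of the subdivided edges. For an induced minor, take a model of $H$ in $F$ and choose one edge between each pair of adjacent branch sets. In each branch set choose a root, and shortest paths within the set from the root to the ends of the chosen edges. The roots and paths form a model again, so by minimality they cover $F$.

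An induced path has at most $2\,\mathrm{vc}(F)+1$ vertices and meets a clique in at most two. Hence $\mathcal H$ is admissible and its obstructions have clique number at most $2h^2$. Theorem 8 applies. ∎

For a specific class, avoiding Ramsey's theorem can give a small exponent.

**Theorem 15.** *AT-free graphs and interval graphs have rank-3 adjacencies over every field. Their deletion problems have kernels with $O(x^4)$ vertices.*

*Proof.* Recall that an asteroidal triple (AT) consists of three pairwise nonadjacent vertices, any two of which are joined by a path avoiding the neighborhood of the third. Interval graphs are the AT-free graphs without induced cycles of length at least four.

Suppose $\mathcal D$ shatters $\{a_1,a_2,a_3\}\subseteq V(B)$. Then $B+\mathcal D$ has added vertices $u_1,u_2,u_3,u$, where $u_i$ is adjacent only to $a_i$ among the three, and $u$ is adjacent to all three. The paths $u_i\,a_i\,u\,a_j\,u_j$ show that $u_1,u_2,u_3$ is an asteroidal triple. So if $B+\mathcal D$ is in either class, then $\mathcal D$ shatters no triple, and Lemma 6(b) gives rank 3.

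Every obstruction is a cycle or is covered by three induced paths. Hence $p$ is linear, and Theorem 5 gives the bound. ∎

### 4.2 Deletion to monotone classes

The relevant invariant measures how far a vertex can be split into vertices of small degree without making a forbidden graph allowed.

**Definition 16.** The *splitting number* of a hereditary class $\mathcal H$ is the least $c$ with the following property: for all $B$ and $N\subseteq V(B)$, if the subsets of $N$ of size at most $c$ form a harmless family for $B$, then $B+N\in\mathcal H$. It is infinite if there is no such $c$.

For example, the $r$-colorable graphs have splitting number at most $r$: a set that uses all $r$ colors has a subset of size $r$ that does so. This observation underlies the coloring kernel in [12].

The next lemma holds without monotonicity. Its proof moves all interaction between the added vertices into the base graph.

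**Lemma 17.** *If a hereditary class has splitting number greater than $c$, then it has a $(d,1)$-gadget with $d>c$.*

*Proof.* Take $B$ and $N$ such that the subsets of $N$ of size at most $c$ are harmless for $B$, but $B+N\notin\mathcal H$. Extend these subsets to an inclusion-maximal harmless family $\mathcal F$ of subsets of $N$. Since $N\notin\mathcal F$, there is an inclusion-minimal $A\subseteq N$ outside $\mathcal F$. Write $A=\{a_1,\dots,a_d\}$, where $d>c$.

By maximality, $\mathcal F\cup\{A\}$ is not harmless. Let $j$ be least such that $B+i\mathcal F+j\{A\}\notin\mathcal H$ for some $i$, and fix such an $i$. Then $j\ge1$. Put
$$B'=B+i\mathcal F+(j-1)\{A\}.$$
We have $B'+A\notin\mathcal H$, while $\mathcal F$ is harmless for $B'$ by the minimality of $j$. All proper subsets of $A$ belong to $\mathcal F$. So $B'$ and the sets $N_z=\{a_h:z_h=0\}$ form a $(d,1)$-gadget. ∎

**Lemma 18.** *A monotone, twin-bounded class that contains all edgeless graphs and has finite splitting number $c$ is admissible.*

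*Proof.* Let $F$ be an obstruction with a minimum vertex cover $X$. Call a subset of $X$ *small* if it has at most $c$ elements, and let $n$ be the number of small sets. Whenever a small set lies in the neighborhoods of at least one and at most $\tau n$ unmarked vertices outside $X$, mark those vertices. Each small set is used at most once, so at most $\tau n^2$ vertices get marked. It suffices to show that all vertices outside $X$ do.

Suppose not. Let $\mathcal F$ be the family of small sets contained in the neighborhood of an unmarked vertex outside $X$. Each of them lies in the neighborhoods of more than $\tau n$ such vertices. We can thus assign $\tau$ of these vertices to each member of $\mathcal F$, using no vertex twice and leaving at least one unused.

Let $B$ be induced by $X$ and the marked vertices. Then $B_0=B+\tau\mathcal F$ is a subgraph of a proper induced subgraph of $F$, so $B_0\in\mathcal H$.

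The family $\mathcal F$ is harmless for every $B'\in\mathcal H$ obtained from $B_0$ by adding vertices with neighborhoods in $X$. Indeed, an obstruction uses at most $\tau$ copies of each member of $\mathcal F$, and $B'$ already has that many. By Definition 16 we can now add the unmarked vertices outside $X$ to $B_0$, one at a time, without leaving $\mathcal H$. The final graph contains $F$, a contradiction. ∎

**Theorem 19.** *Let $\mathcal H$ be monotone and gluing-closed, and not the class of all graphs. Suppose that it is admissible or twin-bounded, and let $c$ be its splitting number. Assume $\mathrm{NP}\not\subseteq\mathrm{coNP/poly}$.*

*(a) If $c$ is finite, then $\mathcal H$ is admissible, and Reduce over any finite field gives a kernel with $O((x+p(x))x^c)$ vertices. There is no compression of size $O(x^{c-\varepsilon})$ for any $\varepsilon>0$.*

*(b) If $c$ is infinite, then $\mathcal H$-Deletion has no polynomial compression.*

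*Proof.* We have $c\ge1$, since $\mathcal H$ is closed under adding isolated vertices but does not contain all graphs. Both lower bounds follow from Lemma 17 and Theorem 12.

Let $c$ be finite. By assumption or by Lemma 18, $\mathcal H$ is admissible. Suppose that Reduce with $\ell=x+2p(x)$ turns a no-instance into a yes-instance, and take $B,N,\mathcal D_1,\dots,\mathcal D_{p(x)}$ from Lemma 4.

As $B+N\notin\mathcal H$, there are subsets $R_1,\dots,R_j$ of $N$, of size at most $c$ and not necessarily distinct, with $B+\{R_1,\dots,R_j\}\notin\mathcal H$. This graph has a vertex cover of size at most $x$. An obstruction in it therefore has at most $p(x)$ vertices, so we may assume $j\le p(x)$.

The monomial $\prod_{u\in R_i}y_u$ does not vanish at $N$. Since $\mathcal D_i$ $c$-spans $N$, some member of $\mathcal D_i$ contains $R_i$. Thus $B+\{R_1,\dots,R_j\}$ is a subgraph of $B+\mathcal D_1+\dots+\mathcal D_{p(x)}\in\mathcal H$, which contradicts monotonicity. ∎

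As an example of (b), consider the *locally bipartite* graphs, in which every neighborhood induces a bipartite graph. Their obstructions are the odd wheels. Let $B$ be an odd cycle of length at least five. Then $B+V(B)$ is forbidden, but the proper subsets of $V(B)$ are harmless. Indeed, the neighborhood of an added vertex is a union of paths, and that of a cycle vertex consists of two nonadjacent cycle vertices and an independent set. So the splitting number is infinite.

### 4.3 Deletion of induced cycles with prescribed lengths

For a nonempty set $L$ of integers that are at least 3, let $\mathcal C_L$ be the class of graphs with no induced cycle whose length is in $L$. This class is admissible and gluing-closed.

**Theorem 20.** *Assume $\mathrm{NP}\not\subseteq\mathrm{coNP/poly}$. Then $\mathcal C_L$-Deletion has a polynomial kernel if $L$ is finite, contains an even number, or contains all but finitely many odd numbers. In all other cases it has no polynomial compression.*

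*Proof.* The obstructions have clique number at most 3. If $L$ is finite or contains an even number, Theorem 8 applies. So assume that $L$ is an infinite set of odd numbers.

Suppose first that $L$ contains every odd number greater than $g$. We extend the parity count used for odd holes in [11] to obtain rank $g+3$ over $\mathbb F_2$. An obstruction is $B+N$, where $B$ is a path $b_0\dots b_n$ with $n$ odd and $N=\{b_0,b_n\}$. Let $B+\mathcal D\in\mathcal C_L$. We must show that $\mathcal D$ does not $(g+3)$-span $N$.

If $n\le g$, the indicator polynomial of $N$ shows this. Otherwise, write $y_i$ for the variable of $b_i$ and consider
$$f=y_0y_n\Bigl(1+\sum_{\substack{i<j,\ j-i\le g\\ j-i\text{ odd}}}y_iy_j\prod_{i<h<j}(1-y_h)\Bigr).$$
Its degree is at most $g+3$, and $f(N)=1$. A set $D\in\mathcal D$ that contains $b_0$ and $b_n$ cuts the path into segments, an odd number of which have odd length. No odd segment is longer than $g$, as it would form a forbidden induced cycle with the vertex added for $D$. So the sum counts all odd segments, and $f(D)=0$. Hence $f$ vanishes on $\mathcal D$, and Theorem 5 gives the kernel.

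Now suppose that infinitely many odd numbers lie outside $L$. Given $d$, choose odd numbers $3\le\ell_1<\dots<\ell_d$ outside $L$, and a larger number $\ell\in L$. Let $B$ be the path $b_0\dots b_{\ell-2}$, and put
$$N_z=\{b_0,b_{\ell-2}\}\cup\{b_{\ell_h-2}:z_h=1\}.$$
Then $B+N_{\mathbf 0}$ is a cycle of length $\ell$.

Add any number of vertices with neighborhoods $N_z$, $z\ne\mathbf 0$. Without $b_0$ the graph is bipartite, and one side consists of the $b_i$ with $i$ odd. An induced odd cycle thus passes through $b_0$, and its two neighbors on the cycle lie on different sides. They must be $b_1$ and an added vertex $u$.

No other added vertex lies on the cycle, since all of them are adjacent to $b_0$. So the cycle consists of $u$ and the path from $b_0$ to the next neighbor of $u$. Its length is some $\ell_h\notin L$. We have found a $(d,1)$-gadget for every $d$, and Theorem 12 applies. ∎

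For instance, deleting the induced cycles of length $1$ modulo $4$ has no polynomial kernel. In particular, hypothesis (i) of Theorem 8 cannot be dropped.

### 4.4 String Deletion

String graphs are the intersection graphs of curves in the plane. Equivalently [15], their vertices $u$ can be represented by connected subgraphs $R_u$ of a planar host graph, so that two vertices are adjacent exactly when their subgraphs share a vertex. String graphs omit the 1-subdivision of $K_5$, which is bipartite. The gadgets below therefore show that hypothesis (ii) of Theorem 8 is also needed for low rank.

**Theorem 21.** *Deletion to string graphs has no polynomial compression, unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$.*

*Proof.* The class is gluing-closed. To glue two representations at $u$, attach a new leaf to $R_u$ in each host and identify the two leaves.

Let $d\ge3$ and read indices modulo $d$. Join two vertices $a,b$ by internally disjoint paths $P_j=a\,a_j\,m_j\,b_j\,b$ for $j\in[d]$, and call this graph $\Theta$. Obtain $B$ by adding a clique $s_1,\dots,s_d$, where $s_i$ is adjacent to $m_j$ for all $j\notin\{i,i+1\}$. We show that the sets $N_z=\{s_i:z_i=0\}$ give a $(d,1)$-gadget, so that Theorem 12 applies.

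*The sets $N_z$ with $z\neq\mathbf 0$ are harmless.* Draw $\Theta$ with its paths in cyclic order and subdivide every edge once. Represent each vertex of $\Theta$ by its star in this host. In the face between $P_i$ and $P_{i+1}$, add a vertex $f_i$ adjacent to $m_i$ and $m_{i+1}$.

Let $R_{s_i}$ be the path obtained from the cycle $m_1f_1\dots m_df_d$ by deleting $m_i,f_i,m_{i+1}$. It contains every $f_j$ with $j\ne i$, so these paths pairwise intersect. This represents $B$.

An added vertex with neighborhood $N_z$ misses some $s_i$. Represent it by a new leaf at $f_i$, and add this leaf to $R_{s_j}$ for all $s_j\in N_z$. This can be repeated any number of times.

*The graph $B+N_{\mathbf 0}$ is not a string graph.* Suppose it has a representation in a plane host, and let $v$ be the added vertex. Contract $R_a$ and $R_b$ to single vertices. For each $j$, choose a path $Q_j$ between these two vertices within $R_{a_j}\cup R_{m_j}\cup R_{b_j}$.

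The paths $Q_j$ are internally disjoint. Each has an inner vertex in $R_{m_j}$, because $R_{a_j}$ and $R_{b_j}$ are still disjoint and $R_{m_j}$ contains neither contracted vertex. The plane graph $Q=Q_1\cup\dots\cup Q_d$ has $d$ faces.

Fix $i$. Take the union of $R_{s_i}$ with $R_{m_j}$ and the interior of $Q_j$ for all $j\notin\{i,i+1\}$. This set is connected and avoids the cycle $Q_i\cup Q_{i+1}$, so it lies on one side of that cycle. The other side is then a face $\Phi_i$ of $Q$ that is disjoint from $R_{s_i}$.

The faces $\Phi_1,\dots,\Phi_d$ have distinct boundaries, so they are all the faces of $Q$. The subgraph $R_v$ avoids $Q$ and thus lies in some $\Phi_i$. It then misses $R_{s_i}$, although $v$ is adjacent to $s_i$. ∎

### 4.5 Counting neighbors modulo $m$

A *ring* consists of a cycle of length $r\ge4$ and $r$ further vertices, called *tips*. There is one tip for each edge of the cycle, adjacent to both ends of that edge. For $m\ge2$, let $\mathcal R_m$ be the class of graphs that do not contain the following configuration: a ring as a subgraph, not necessarily induced, and a further vertex, the *hub*, whose number of neighbors among the tips is a positive multiple of $m$.

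This class is hereditary. An obstruction is spanned by such a configuration, so it is 2-connected, has $2r+1$ vertices, and has a matching of size $r$. Hence $\mathcal R_m$ is admissible and gluing-closed.

**Lemma 22.** *Let $B$ be a ring. A family of sets of tips is harmless for $B$ if no member has a size that is a positive multiple of $m$.*

*Proof.* The tips are independent, so added vertices lie in no triangle, and hence in no ring. The intersection graph of the triangles of $B$ is a cycle, and the triangles of any ring in $B$ form a cycle in it. So the only ring is $B$ itself, with the same tips. A hub would have to be an added vertex. ∎

We use the following consequence of Lucas' theorem. If $M>1$ is a power of a prime $q$ and $s\ge1$, then
$$\binom{s-1}{M-1}\not\equiv0\pmod q\quad\Longleftrightarrow\quad M\mid s.\tag{1}$$
Let $e_j$ denote the elementary symmetric polynomial of degree $j$. It takes the value $\binom sj$ on a set of size $s$.

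**Theorem 23.** *Let $m\ge2$.*

*(a) If $m$ is a power of a prime $q$, then $\mathcal R_m$ has rank-$\max(5,m)$ adjacencies over $\mathbb F_q$, so $\mathcal R_m$-Deletion has a polynomial kernel. Over fields of any other characteristic, $\mathcal R_m$ does not have rank-$c$ adjacencies for any $c$.*

*(b) If $m$ is not a prime power, then $\mathcal R_m$-Deletion has no polynomial compression, unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$.*

*Proof.* (a) Let $B+N$ be an obstruction with added vertex $v$, and fix a configuration that spans it. It suffices to find a polynomial $f$ of degree at most $\max(5,m)$ such that $f(N)\ne0$, and $B+D\notin\mathcal R_m$ whenever $f(D)\neq0$.

If $v$ lies on the ring, let $f$ indicate agreement with $N$ on the hub and on the at most four ring neighbors of $v$. If $v$ is the hub, choose a tip $u\in N$. Let $f$ be $y_u$ times $e_{m-1}$ in the variables of the other tips. By (1), $f(D)\ne0$ exactly when $D$ contains $u$ and its number of tips is divisible by $m$. In both cases $f$ is as required.

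Now let $\mathbb F$ have a characteristic other than $q$. Take a ring $B$ with $r>\max(2c,m,3)$ tips. Let $\mathcal D$ consist of all sets of tips whose size is not divisible by $q$. It is harmless by Lemma 22. We show that it $c$-spans every set of tips, including a forbidden one of size $m$. The argument uses a change of basis due to Smolensky [18].

Let $f$ be a polynomial of degree at most $c$ in the tip variables that vanishes on $\mathcal D$. In an extension field, choose $\zeta\ne1$ with $\zeta^q=1$. The functions $\chi_R=\prod_{i\in R}\zeta^{y_i}$, for $R\subseteq[r]$, form a basis of the functions on $\{0,1\}^r$.

Both $\zeta^{y_i}$ and $\zeta^{-y_i}$ are nonconstant affine functions of $y_i$. So $f$ is a combination of the $\chi_R$ with $|R|\le c$, and also of the $\chi_R^{-1}$ with $|R|\le c$. By the latter, $f\chi_{[r]}$ is a combination of the $\chi_R$ with $|R|\ge r-c>c$. But $f\chi_{[r]}=f$, since $\chi_{[r]}=1$ wherever $f\ne0$. Hence $f$ vanishes on all sets of tips.

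(b) We use the polynomials of [2]. Let $q,q'$ be distinct primes dividing $m$. Given $d$, let $M$ and $M'$ be the least powers of $q$ and $q'$ that exceed $\sqrt d$. Then $M,M'\le m\sqrt d$ and $MM'>d$. For $z\in\{0,1\}^d$, define the integer polynomials
$$g_M(z)=\sum_{j=1}^{M-1}(-1)^{j-1}e_j(z),\qquad g=\frac mq\,g_M+\frac m{q'}\,g_{M'}.$$
Clearly $g(\mathbf 0)=0$. If $z$ has weight $s\ge1$, then $g_M(z)=1-(-1)^{M-1}\binom{s-1}{M-1}$. By (1), $q\mid g_M(z)$ implies $M\mid s$, and likewise for $q'$ and $M'$.

If $m\mid g(z)$, then $g_M(z)/q+g_{M'}(z)/q'$ is an integer, so both terms are integers. This would give $MM'\mid s$, which is impossible. Thus $m\mid g(z)$ only for $z=\mathbf 0$.

Reduce the coefficients of $g$ modulo $m$ to $\{0,\dots,m-1\}$ and add the constant $m$. Write the result as a sum of $r$ monomials with coefficient 1, allowing repetitions; here $r\ge m\ge6$. Let $B$ be a ring with one tip for each monomial, and let $N_z$ consist of the tips whose monomial equals 1 at $z$.

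Then $|N_{\mathbf 0}|=m$, and $m\nmid|N_z|$ for $z\ne\mathbf 0$. By Lemma 22 this is a $(d,\lceil m\sqrt d\rceil)$-gadget. As $d$ is arbitrary, Theorem 12 applies. ∎

Thus $\mathcal R_3$-Deletion has a polynomial kernel but violates the condition of [11]. Keeping more layers does not repair the rule over $\mathbb F_2$. Take $B$ and $\mathcal D$ from the proof of (a) and a set $N$ of three tips. On the no-instance $(B+\ell\mathcal D+N,V(B),0)$, Reduce may choose all $\ell$ layers from the copies of $\mathcal D$, and then it outputs a yes-instance.

## 5 Conclusion

Omitting one bipartite graph and one split graph already forces low-rank adjacencies. An admissible class without a polynomial kernel must therefore contain all bipartite graphs or all split graphs. Beyond that boundary, we determined the answer for the monotone classes of Theorem 19 and for all classes defined by induced cycle lengths. In both families the rule of Jansen and de Kroon over $\mathbb F_2$ gives a polynomial kernel whenever one exists. For general hereditary classes, no single field suffices.

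A full dichotomy remains open. Does every admissible, gluing-closed class whose gadgets have bounded ratio $d/w$ admit a polynomial kernel? It is also open how far the exponent in Theorem 8, which comes from Ramsey's theorem, can be reduced.

## References

1. A. Agrawal, P. Misra, S. Saurabh, M. Zehavi. Interval vertex deletion admits a polynomial kernel. *SODA*, 2019.
2. D. A. M. Barrington, R. Beigel, S. Rudich. Representing Boolean functions as polynomials modulo composite numbers. *Comput. Complexity* 4, 1994.
3. H. L. Bodlaender, B. M. P. Jansen, S. Kratsch. Kernelization lower bounds by cross-composition. *SIAM J. Discrete Math.* 28, 2014. arXiv:1206.5941.
4. É. Bonnet, C. Geniet, E. J. Kim, S. Thomassé, R. Watrigant. Twin-width II: small classes. *SODA*, 2021.
5. É. Bonnet, E. J. Kim, A. Reinald, S. Thomassé, R. Watrigant. Twin-width and polynomial kernels. arXiv:2107.02882.
6. M. Bougeret, E. Brandwein, I. Sau. Kernelization dichotomies for hitting minors under structural parameterizations. arXiv:2512.13210.
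7. M. Bougeret, B. M. P. Jansen, I. Sau. Kernelization dichotomies for hitting subgraphs under structural parameterizations. arXiv:2404.16695.
8. H. Dell, D. Marx. Kernelization of packing problems. *SODA*, 2012.
9. F. V. Fomin, B. M. P. Jansen, M. Pilipczuk. Preprocessing subgraph and minor problems: when does a small vertex cover help? *J. Comput. Syst. Sci.* 80, 2014.
10. P. Heggernes, P. van 't Hof, B. M. P. Jansen, S. Kratsch, Y. Villanger. Parameterized complexity of vertex deletion into perfect graph classes. *Theor. Comput. Sci.* 511, 2013.
11. B. M. P. Jansen, J. J. H. de Kroon. Preprocessing vertex-deletion problems: characterizing graph properties by low-rank adjacencies. *J. Comput. Syst. Sci.* 126, 2022. arXiv:2004.08818.
12. B. M. P. Jansen, S. Kratsch. Data reduction for graph coloring problems. *Inf. Comput.* 231, 2013.
13. B. M. P. Jansen, A. Pieterse. Optimal sparsification for some binary CSPs using low-degree polynomials. *ACM Trans. Comput. Theory* 11, 2019. arXiv:1606.03233.
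14. M. Lampis. Algorithmic meta-theorems for restrictions of treewidth. *Algorithmica* 64, 2012.
15. J. R. Lee. Separators in region intersection graphs. *ITCS*, 2017.
16. J. M. Lewis, M. Yannakakis. The node-deletion problem for hereditary properties is NP-complete. *J. Comput. Syst. Sci.* 20, 1980.
17. S. Moran, C. Rashtchian. Shattered sets and the Hilbert function. *MFCS*, 2016. arXiv:1511.08245.
18. R. Smolensky. Algebraic methods in the theory of lower bounds for Boolean circuit complexity. *STOC*, 1987.
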